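\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\vn}{\mathcal{V}_n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\an}{{\alpha_n}}
\newcommand{\bs}{\bar{S}_n}

\begin{document}
\title{A Short Proof of Extremal Aging for Trap Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"un \cite{G13} gave potential theoretical conditions under which the clock process of a trap model, raised to a vanishing power, converges to an extremal process. We give a short proof of this theorem that follows only the record depths seen by the walk. It needs no decomposition of the clock and no tightness criterion, and it always gives convergence in the $J_1$ topology. We also correct two points in the statement, concerning a constant and the starting vertex. Extremal aging follows without the two additional conditions of \cite{G13}.
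\end{abstract}
\maketitle

\section{Introduction}

A disordered system is said to {\it age} if the time it needs to forget its state grows with the time for which it has been running. {\it Trap models} are the simplest dynamics with this behavior. A particle performs a random walk on a graph, and each vertex holds it for an exponential time whose mean, the {\it depth} of the vertex, is random. The total duration of the first $k$ steps is called the {\it clock process}, and aging is read off from its scaling limit.

When the depths have tail index $\alpha\in(0,1)$, Ben Arous and \v{C}ern\'y \cite{BC08} found four conditions under which this limit is a stable subordinator. G\"un \cite{G13} adapted the conditions to an index $\an\to0$. His main theorem says that the $\an$-th power of the rescaled clock then converges to an {\it extremal process}, for almost every environment. Such limits also occur for mean field spin glasses \cite{BG12,BGS13} and on critical trees \cite{CFK13}.

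The proof in \cite{G13} divides the traps into shallow, deep and very deep ones. The shallow traps are estimated over infinitely many dyadic layers. The total times spent in successive deep traps are analyzed with a Green's function condition and a lemma imported from \cite{BC08}. The clock is then compared with the largest of these times, its finite dimensional distributions are computed, and tightness is checked in two topologies. We know of no other proof under these conditions. The general criterion of Bovier, Gayrard and \v{S}vejda \cite{BGS13} rests on a point process theorem of Durrett and Resnick, and has different hypotheses, namely laws of large numbers for conditional tail probabilities along the walk.

Our proof has two steps. First, one application of the Markov property gives the joint law of the time and the depth of the next record. Iterating it produces the jumps of the extremal process one after another. Second, one exponential moment shows that the rescaled clock is uniformly close to the current record depth. Repeated visits to a trap need no analysis, because on this scale the first visit already accounts for the whole jump.

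Several ingredients have a history. That a sum with very heavy tails behaves like its largest term goes back to Darling \cite{D52} and Kasahara \cite{K86}, and is used in \cite{BG12,BGS13,G13}. For the trap model on $\mathbb{Z}$ under the annealed law, Croydon and Muirhead \cite{CM15} compare the clock with the deepest visited trap, and observe that $J_1$ convergence holds when the first visit suffices. The idea of deducing entrance probabilities from the laws of hitting times, and the use of an exponential Chebyshev bound for shallow traps, come from \cite{BC08}. The savings here come from applying the former only at records, and the latter only once, to a bounded weight that covers all depths.

Section \ref{s2} contains the model, the main theorem and its proof. The other two sections are applications: we deduce extremal aging in Section \ref{s3}, and treat the Random Energy Model in Section \ref{s4}.

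\section{Convergence of the clock process}\label{s2}

For each $n$, let $Y_n$ be the simple random walk on a finite connected graph with vertex set $\vn$ and a fixed vertex $0$. The environment consists of positive depths $(\tau_x:x\in\vn)$, independent for different $n$; we write $P$ and $E$ for its law and expectation. With independent mean-one exponential variables $e_i$, the clock process and the trap model are
\[
S_n(u)=\sum_{0\le i<\lfloor u\rfloor}\tau_{Y_n(i)}e_i,\qquad
X_n(t)=Y_n(k)\ \text{ for } S_n(k)\le t<S_n(k+1).
\]
For a fixed environment, $\pp_x$ and $\E_x$ refer to the walk started at $x$, and $\pp=\pp_0$. Let $H_n(A)=\inf\{i\ge0:Y_n(i)\in A\}$. Let $G^n_\sigma(x,y)$ be the $\pp_x$-expected number of visits to $y$ at times $0\le i\le\sigma-1$, and put $G^n_A=G^n_{H_n(A)}$. A {\it percolation cloud} of density $p$ contains each vertex independently with probability $p$. Like the environments, clouds are independent for different $n$.

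The conditions of \cite{G13} involve positive scales $\an\to0$, $b_n\to0$, $g_n\to\infty$ and $f_n$. There, either $f_n\to\infty$ or $f_n=1$; we allow any $f_n\ge1$. Set
\[
r_n=f_n/b_n,\qquad t_n=f_ng_n,\qquad \xi_n(x)=(\tau_x/g_n)^\an .
\]

\smallskip
\noindent{\bf Condition A:} The depths are i.i.d.\ on $\vn$, and for some constant $C$ and all $u>0$,
\[
b_n^{-1}P(\xi_n(x)\ge u)\longrightarrow 1/u,\qquad P(\xi_n(x)\ge u)\le Cb_n/u .
\]

\noindent{\bf Condition B:} There is $\K_G\in(0,\infty)$ such that, for every $\rho>0$ and almost every sequence of clouds $A_n$ of densities $\rho b_n$,
\[
\max_{x\in A_n}\big|f_n^{-1}G^n_{A_n\setminus\{x\}}(x,x)-\K_G\big|\longrightarrow0 .
\]

\noindent{\bf Condition C:} There is $\K_r>0$ such that, for all $s,\rho>0$ and almost every sequence of clouds $A_n$ of densities $\rho b_n$,
\[
\max_{x\in A_n\cup\{0\}}|\phi_x(A_n)-\psi(\rho)|\longrightarrow0,
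\]
where, with $n$ and $s$ suppressed in the notation,
\[
\phi_x(A)=\E_x\big[e^{-sH_n(A\setminus\{x\})/r_n}\big],\qquad \psi(\rho)=\frac{\K_r\rho}{s+\K_r\rho}.
\]

\noindent{\bf Condition D:} (i) There are $\lambda_n>0$ and $\K_s,c>0$ such that $\sum_ne^{-c\lambda_nf_n}<\infty$ and, for every $T>0$ and all large $n$,
\[
\sum_{x\in\vn}\big(e^{\lambda_nG^n_{Tr_n}(0,x)}-1\big)\le\K_s\lambda_nTr_n .
\]
(ii) $\an\log f_n\to0$.

\medskip
Let $W$ be the extremal process generated by $F(x)=e^{-\K_r/x}$. Thus $W(0)=0$, and $W(t)$ is the greatest height reached up to time $t$ by a Poisson process of intensity $\K_r\,dt\,y^{-2}dy$ on $(0,\infty)^2$; see \cite{Res}. Let $\theta$ and $\zeta$ be independent with
\[
\pp(\theta>t)=e^{-\K_rt}\quad(t\ge0),\qquad \pp(\zeta>z)=1/z\quad(z\ge1).
\]
The first Poisson point above height $v$ is distributed as $(v\theta,v\zeta)$. So, for $\ep>0$, the step process $W\vee\ep$ starts at $\ep$ and obeys the rule
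\begin{equation}\label{rule}
\text{at level $v$, wait for a time $v\theta$, then jump to level $v\zeta$,}
\end{equation}
with an independent copy of $(\theta,\zeta)$ for each jump. For the $J_1$ topology and the weaker $M_1$ topology on $D([0,T])$ we refer to \cite{Whitt}.

\begin{theorem}\label{main}
Assume Conditions A, C and D.
\begin{itemize}
\item[(i)] If $\sum_nb_n<\infty$, then for almost every environment and every $T>0$,
\begin{equation}\label{conv}
\bs(\cdot):=\left(\frac{S_n(\cdot\,r_n)}{t_n}\right)^{\an}\Longrightarrow W
\end{equation}
in $D([0,T],J_1)$, and hence in $D([0,T],M_1)$.
\item[(ii)] If Condition B holds with $f_n\to\infty$, then $\sum_nb_n<\infty$, so that {\rm(i)} applies.
\item[(iii)] If $\sum_nb_n=\infty$, then \eqref{conv} fails for almost every environment, even in $M_1$. It still holds in $J_1$ in $P$-probability.
\end{itemize}
\end{theorem}

\begin{remark}\label{corr}
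Under Conditions A--D, Theorem 1 of \cite{G13} asserts almost sure convergence in $M_1$, and in $J_1$ when $f_n=\K_G=1$, with $F(x)=e^{-1/x}$. Theorem \ref{main} contains it, subject to two corrections that cannot be avoided.

First, the formula $F(x)=e^{-1/x}$ presupposes the normalization $\K_r=1$. Indeed, doubling $f_n$ preserves Conditions A--D, doubles $\K_r$, and turns $\bs(t)$ into $2^{-\an}\bs(2t)$.

Second, when $f_n=1$ the conditions allow $\sum_nb_n=\infty$, as Remark \ref{example} shows. The walk then starts in a deep trap for infinitely many $n$, and by (iii) the almost sure assertion is false.
\end{remark}

The proof uses the level sets of the landscape, their hitting times, and the running maximum along the walk:
\begin{gather*}
L_n(u)=\{x:\xi_n(x)>u\},\qquad h_n(u)=H_n(L_n(u)),\\
M_n(t)=\max_{0\le i<\lfloor tr_n\rfloor}\xi_n(Y_n(i))\qquad(\max\emptyset=0).
\end{gather*}
Apart from $0$, Condition C only allows starting points in the cloud that is to be hit. We get around this by adding to the target a thin cloud that contains the starting point.

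\begin{lemma}\label{hit}
For almost every environment, all $s,\ep>0$ and all sequences $u_n\to u\in(0,\infty)$,
\[
\max_{x\in L_n(\ep)\cup\{0\}}\big|\phi_x(L_n(u_n))-\psi(1/u)\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By the quantile transform, we may write $\xi_n(x)=q_n(U_x)$ with $q_n$ non-increasing and the $U_x$ independent and uniform on $(0,1/b_n)$. Put $A_n(I)=\{x:U_x\in I\}$. If $I\subset(0,\infty)$ is a finite union of intervals with rational endpoints, then for large $n$ the set $A_n(I)$ is a cloud of density $|I|b_n$. Almost surely, the convergence in Condition C holds for all such $I$ and all rational $s$, and then for all $s$ by monotonicity.

Take positive rationals $\rho,\eta$ with $\rho<1/u<\rho+\eta$. By Condition A, for large $n$,
\[
A_n((0,\rho])\subset L_n(u_n)\subset A_n((0,\rho+\eta]),\qquad L_n(\ep)\subset A_n((0,2/\ep]).
\]
Cover $(0,2/\ep]$ by finitely many intervals $J=(k\eta,(k+1)\eta]$. The set function $\phi_x$ is increasing and subadditive, since $e^{-(a\wedge b)}\le e^{-a}+e^{-b}$. Hence
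\[
\phi_x\big(A_n((0,\rho]\cup J)\big)-\phi_x\big(A_n(J)\big)\le\phi_x(L_n(u_n))\le\phi_x\big(A_n((0,\rho+\eta]\cup J)\big).
\]
For $x\in A_n(J)\cup\{0\}$, Condition C applies to all three clouds in these bounds. So, uniformly in $x\in L_n(\ep)\cup\{0\}$,
\[
\psi(\rho)-\psi(\eta)-o(1)\le\phi_x(L_n(u_n))\le\psi(\rho+2\eta)+o(1).
\]
Now let $\eta\to0$, so that $\rho\to1/u$.
\end{proof}

We can now see that the next record obeys the rule \eqref{rule}.

\begin{proposition}\label{record}
For almost every environment the following holds. Let $\ep>0$, $v_n\to v\in(0,\infty)$ and $x_n\in(L_n(\ep)\cup\{0\})\setminus L_n(v_n)$. Put $h=h_n(v_n)$ and $Z=\xi_n(Y_n(h))$. Then, under $\pp_{x_n}$,
\[
(h/r_n,\,Z)\Longrightarrow(v\theta,\,v\zeta).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{hit}, $\E_{x_n}[e^{-sh/r_n}]\to\psi(1/v)=\E[e^{-sv\theta}]$. In particular, for large $n$ the set $L_n(v_n)$ is not empty and $h$ is finite. Fix $u>v$ and put $a_n=\E_{x_n}[e^{-sh/r_n};Z>u]$. Once $v_n<u$, the strong Markov property at time $h$ gives
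\[
\phi_{x_n}(L_n(u))=a_n+\E_{x_n}\big[e^{-sh/r_n}\phi_{Y_n(h)}(L_n(u));\,Z\le u\big].
\]
As $Y_n(h)\in L_n(v/2)$ for large $n$, Lemma \ref{hit} applies on both sides:
\[
\psi(1/u)=a_n+\big(\psi(1/v)-a_n\big)\psi(1/u)+o(1).
\]
Solving for $a_n$, we find
\[
a_n\longrightarrow\frac{\K_r/u}{s+\K_r/v}=\E\big[e^{-sv\theta};\,v\zeta>u\big].
\]
This holds for all $s>0$ and $u>v$, so the continuity theorem for Laplace transforms gives the claim.
\end{proof}

The second step replaces the clock by the running maximum.

\begin{proposition}\label{max}
For almost every environment, all $T>0$ and all $\ep\in(0,1)$,
\[
\sup_{t\le T}\left|\frac{\bs(t)\vee\ep}{M_n(t)\vee\ep}-1\right|\longrightarrow0\qquad\text{in $\pp$-probability.}
\]
\end{proposition}

\begin{proof}
It suffices to treat integer $T$. Put $N=\lfloor Tr_n\rfloor$, $w(x)=1\wedge\xi_n(x)^2$, $w_i=w(Y_n(i))$ and
\[
\Gamma_n=\E_0\sum_{i<N}w_i=\sum_{x\in\vn}G^n_{Tr_n}(0,x)\,w(x).
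\]
Condition A gives $Ew(x)=\int_0^12uP(\xi_n(x)\ge u)\,du\le2Cb_n$. By convexity, $e^{aw}\le1+w(e^a-1)$ for $w\in[0,1]$. Independence and Condition D(i) thus give, for large $n$,
\[
Ee^{\lambda_n\Gamma_n}\le\exp\Big(2Cb_n\sum_{x\in\vn}\big(e^{\lambda_nG^n_{Tr_n}(0,x)}-1\big)\Big)\le e^{2C\K_sT\lambda_nf_n}.
\]
With $\kappa=2C\K_sT+c$ we get $P(\Gamma_n>\kappa f_n)\le e^{-c\lambda_nf_n}$, which is summable. So almost surely $\Gamma_n\le\kappa f_n$ for all large $n$.

Fix such an environment and $\delta\in(0,1)$. Each of the two statements
\[
\sum_{i<N}w_ie_i\le f_n/\delta,\qquad\qquad e_i\ge\delta w_i/f_n\ \text{ for all }i<N
\]
fails with $\pp$-probability at most $\delta\Gamma_n/f_n\le\kappa\delta$. For the first this is Markov's inequality, and for the second it is a union bound with $\pp(e_i<y)\le y$. Suppose that both hold and that $\an\le1/2$. For $t\le T$, write $m=M_n(t)\vee\ep$, so that
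\[
\left(\frac{\bs(t)}{m}\right)^{1/\an}=\frac1{f_n}\sum_{i<\lfloor tr_n\rfloor}\left(\frac{\xi_n(Y_n(i))}{m}\right)^{1/\an}e_i .
\]
Each ratio in the sum is at most $1$, so its $1/\an$-th power is at most its square, which is at most $w_i/\ep^2$. The right side is therefore at most $1/(\delta\ep^2)$. If $M_n(t)>\ep$, then one ratio equals $1$ and has $w_i\ge\ep^2$, so the right side is at least $\delta\ep^2/f_n^2$. If $M_n(t)\le\ep$, then $\bs(t)\vee\ep\ge m$. In either case,
\[
\big(\delta\ep^2/f_n^2\big)^{\an}\le\frac{\bs(t)\vee\ep}{M_n(t)\vee\ep}\le(\delta\ep^2)^{-\an}\qquad\text{for all }t\le T.
\]
Both bounds tend to $1$, by $\an\to0$ and Condition D(ii), and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Condition A and the Borel--Cantelli lemma, $\xi_n(0)\to0$ almost surely. Fix an environment for which this and the two propositions hold. Let $\ep\in(0,1)$, and take $n$ so large that $\xi_n(0)\le\ep$. The times and values of the records above $\ep$ are
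\[
\sigma_0=0,\quad m_0=\ep,\qquad\sigma_{j+1}=h_n(m_j),\quad m_{j+1}=\xi_n(Y_n(\sigma_{j+1})).
\]
Put
\[
\Delta_{j+1}=\frac1{m_j}\left(\frac{\sigma_{j+1}-\sigma_j}{r_n},\ m_{j+1}\right),
\]
all these quantities being infinite once no deeper trap exists.

Proposition \ref{record} allows arbitrary sequences $v_n$ and $x_n$. Its convergence is therefore uniform over levels $v$ in any interval $[\ep,K]$ and starting points in $(L_n(\ep)\cup\{0\})\setminus L_n(v)$. At time $\sigma_j$ the walk is in $L_n(\ep)\cup\{0\}$ and has not yet entered $L_n(m_j)$. By the strong Markov property, the conditional law of $\Delta_{j+1}$, given the walk up to $\sigma_j$, converges to that of $(\theta,\zeta)$, uniformly on $\{m_j\le K\}$. Also, $m_j$ is tight if $(\Delta_1,\dots,\Delta_j)$ converges in law. By induction, $(\Delta_j)_{j\ge1}$ converges in law to a sequence of independent copies of $(\theta,\zeta)$.

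The step process $M_n\vee\ep$ starts at $\ep$ and jumps to $m_j$ at time $(\sigma_j+1)/r_n$, $j\ge1$. By \eqref{rule}, its jump times and levels converge jointly in law to those of $W\vee\ep$. Almost surely, $W\vee\ep$ has finitely many jumps in $[0,T]$, at distinct times in $(0,T)$. At such a configuration, a step function depends $J_1$-continuously on its jump times and levels: match the jump times by a piecewise linear time change. Thus $M_n\vee\ep\Rightarrow W\vee\ep$ in $J_1$.

In particular $M_n(T)$ is tight, so Proposition \ref{max} yields $\bs\vee\ep\Rightarrow W\vee\ep$. Taking the maximum with $\ep$ moves a non-negative path by at most $\ep$ in the uniform norm. Letting $\ep\to0$ proves \eqref{conv}.

\smallskip
(ii) Let $d_x$ denote the degree and $\mathcal R$ the effective resistance. We use two classical identities (see \cite{LP}): $G^n_{\{y\}}(x,x)=d_x\mathcal R(x,y)$, and Foster's formula $\sum_x\sum_{y\sim x}\mathcal R(x,y)=2(|\vn|-1)$. They give $\sum_x\min_{y\sim x}G^n_{\{y\}}(x,x)\le2|\vn|$. So at least half of the vertices $x$ have a neighbor $y(x)$ with $G^n_{\{y(x)\}}(x,x)\le4$.

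A cloud $A_n$ of density $b_n$ stochastically dominates the union of two independent clouds of density $b_n/2$. By Condition C, the first is non-empty with probability $1-o(1)$, so it contains such a vertex $x$ with probability at least $1/2-o(1)$. The second then contains $y(x)$ with probability $b_n/2$. Hence, for large $n$, with probability at least $b_n/5$ some $x\in A_n$ has $G^n_{A_n\setminus\{x\}}(x,x)\le4$. By Condition B with $f_n\to\infty$, almost surely only finitely many of these independent events occur. Therefore $\sum_nb_n<\infty$.

\smallskip
(iii) By the second Borel--Cantelli lemma, almost surely $\xi_n(0)\ge2$ for infinitely many $n$. Along these $n$, eventually $\bs(T)\ge2(e_0/f_n)^{\an}$, so $\pp(\bs(T)<1)\to0$. But $\pp(W(T)<1)>0$, and evaluation at the endpoint $T$ is $M_1$-continuous. So \eqref{conv} fails. Finally, every subsequence has a further subsequence along which $b_n$ is summable. Part (i) applies to the latter, which gives convergence in $P$-probability.
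\end{proof}

\begin{remark}\label{example}
We show that case (iii) occurs under Conditions A--D. Note first that Condition D holds if $f_n=1$, $r_n\ge n$ and, for each $T$,
\begin{equation}\label{green}
G^n_{Tr_n}(0,x)\le\mathbf 1\{x=0\}+O(1/n)\qquad\text{uniformly in }x.
\end{equation}
Indeed, take $\lambda_n=\frac12\log(n+1)$ and $c=3$. For large $n$, the sum over $x$ in D(i) is at most $2\sqrt n+2\lambda_nTr_n\le3\lambda_nTr_n$.

Now take the complete graph on $2^n$ vertices, with $\an=b_n=1/n$, $g_n=n^n$, $f_n=1$, and $\tau_x=V_x^{-n}$ for independent uniform variables $V_x$ on $(0,1)$. Then $P(\xi_n(x)\ge u)=1\wedge(nu)^{-1}$, which gives Condition A. Each step lands on a given vertex with probability at most $1/(2^n-1)$, which gives \eqref{green}. By Chebyshev's inequality and Borel--Cantelli, clouds of densities $\rho/n$ almost surely satisfy $|A_n|\sim\rho2^n/n$. Under $\pp_x$, the time $H_n(A_n\setminus\{x\})$ is geometric with parameter $|A_n\setminus\{x\}|/(2^n-1)\sim\rho/n$, and the expected number of returns to $x$ before it is $O(n2^{-n})$. So Conditions B and C hold with $\K_G=\K_r=1$, although $\sum_nb_n=\infty$.
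\end{remark}

\section{Extremal aging}\label{s3}

Theorem 2 of \cite{G13} derives aging from two further conditions, which say that the process sits at the current record site and that record sites do not repeat. The propositions above make both unnecessary.

\begin{theorem}\label{aging}
Assume Conditions A, C, D and $\sum_nb_n<\infty$. For almost every environment and all $0<a<b$,
\[
\pp\big(X_n(a^{1/\an}t_n)=X_n(b^{1/\an}t_n)\big)\longrightarrow a/b .
\]
\end{theorem}

\begin{proof}
Fix an environment as in the proof of Theorem \ref{main}(i). Let $0<\eta<a$ and $k=h_n(a-\eta)$. By Proposition \ref{record} with $x_n=0$,
\[
\pp\big(k+1\le Tr_n,\ \xi_n(Y_n(k))>a+\eta\big)\longrightarrow\big(1-e^{-\K_rT/(a-\eta)}\big)\frac{a-\eta}{a+\eta}.
\]
On this event $k=h_n(a)$, $M_n(k/r_n)\le a-\eta$ and $M_n((k+1)/r_n)>a+\eta$. Apply Proposition \ref{max} with $\ep<1\wedge(a-\eta)$. Outside an event of vanishing probability, it gives $S_n(k)<a^{1/\an}t_n<S_n(k+1)$. Letting $\eta\to0$ and $T\to\infty$, we obtain
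\[
\pp\big(X_n(a^{1/\an}t_n)=Y_n(h_n(a))\big)\longrightarrow1,
\]
and likewise for $b$. Now $Y_n(h_n(a))=Y_n(h_n(b))$ exactly when $\xi_n(Y_n(h_n(a)))>b$. By Proposition \ref{record}, the probability of this tends to $\pp(a\zeta>b)=a/b$.
\end{proof}

\section{Extremal aging in the Random Energy Model}\label{s4}

Let $\vn=\{-1,1\}^n$ be the hypercube and $\tau_x=\exp(\beta_n\sqrt nZ_x)$, where $\beta_n>0$ and the $Z_x$ are independent standard Gaussians. Given $\an\to0$, put $\gamma_n=\an\beta_n\sqrt n$. The scales of \cite{G13} are
\[
f_n=1,\qquad g_n=t_n=e^{\an\beta_n^2n},\qquad r_n=b_n^{-1}=\sqrt{2\pi}\,\gamma_ne^{\gamma_n^2/2}.
\]
We recover Theorem 3 of \cite{G13}, with the second correction of Remark \ref{corr}.

\begin{theorem}
Suppose that $\limsup_n\an\beta_n<\sqrt{2\log2}$ and $n\log n\ll r_n$. Then the conclusions of Theorems \ref{main}{\rm(i)} and \ref{aging} hold with $\K_r=1$, almost surely if $\sum_n1/r_n<\infty$, and in $P$-probability in any case.
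\end{theorem}

\begin{proof}
By the subsequence argument above, it suffices to check Conditions A, C and D. The hypotheses give $\gamma_n\to\infty$ and $r_n\ll2^n/n$.

\smallskip
\noindent{\bf Condition A:} Since $\xi_n(x)=\exp(\gamma_nZ_x-\gamma_n^2)$, a change of variables gives
\[
r_nP(\xi_n(x)\ge u)=\int_{\log u}^\infty e^{-y-y^2/(2\gamma_n^2)}\,dy .
\]
This is at most $1/u$ and converges to $1/u$.

\smallskip
\noindent{\bf Condition C:} As in \cite{G13}, we use a result of \v{C}ern\'y and Gayrard \cite[Theorem 1]{CG08}. If $n\log n\ll\ell_n\ll2^n/\log n$ and $A_n$ are clouds of densities $1/\ell_n$ on the hypercube, then almost surely, for all $t>0$,
\[
\max_{x\in\vn}\big|\pp_x\big(H_n(A_n\setminus\{x\})\ge t\ell_n\big)-e^{-t}\big|\longrightarrow0 .
\]
Taking $\ell_n=r_n/\rho$ and passing to Laplace transforms gives Condition C with $\K_r=1$.

\smallskip
\noindent{\bf Condition D:} Let $p_k=\max_x\pp(Y_n(k)=x)$, so that $p_k\le1/n$ for $k\ge1$. The Fourier expansion on the hypercube gives $p_k\le\E|B/n|^k$, where $B$ is a sum of $n$ independent uniform signs. Hence $p_k\le15/n^3$ for $k\ge6$, and $p_k\le2^{1-n}+(1-2/n)^k\le3\cdot2^{-n}$ for $k\ge n^2$. Summing over $k$,
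\[
G^n_{Tr_n}(0,x)\le\mathbf 1\{x=0\}+20/n+3Tr_n2^{-n}.
\]
This is \eqref{green}, which implies Condition D.
\end{proof}

\end{document}
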